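\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rd}{\RR^d}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Xspace}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Tight Bounds for Stable Median Coresets in Every $\ell_p$ Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
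\maketitle

\begin{abstract}
A stable coreset for the $1$-median problem is a small subset of the input that approximately preserves the order of the costs of all candidate centers. Carmel, Krauthgamer and Petruschka showed that, for the geometric median, a uniform sample of size $O(\epsilon^{-2}\log\frac1\epsilon)$ is a stable coreset with constant probability. Carmel and Krauthgamer then obtained size $O(\epsilon^{-2}\delta^{-1})$, with failure probability $\delta$, in $\ell_p^d$ for $1\le p\le 2$.

We determine the sample complexity of stable coresets in $\ell_p^d$ for all $p\in[1,\infty]$, $d$, $\epsilon$ and $\delta$. Up to rescaling $\epsilon$ by a universal constant, it is $\epsilon^{-2}\log\frac1\delta$ for $p\le2$, and
\[
\min\{\epsilon^{-p},\,d^{1-2/p}\epsilon^{-2}\}+\epsilon^{-2}\log\tfrac1\delta
\]
for $p\ge2$. Uniform sampling attains this bound, and no algorithm can read fewer points. For the geometric median we also find the leading constant. Finally, deleting an $\epsilon$-fraction of the sample yields a coreset that preserves every approximation ratio up to a factor $1+O(\epsilon)$. The main technical step is a sharp bound on the Rademacher averages of $\ell_p$ distance functions for $p>2$, where the Hilbert-space embedding used in earlier work does not exist.
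\end{abstract}

\section{Introduction}

The simplest task in center-based clustering is to represent a dataset by a single point. In the \emph{$1$-median problem}, we are given a finite multiset $P$ in a metric space $(\Xspace,\dist)$ and seek a center $x\in\Xspace$ that minimizes
\[
\cost(x,P):=\frac1{|P|}\sum_{a\in P}\dist(x,a).
\]
We study the spaces $\ell_p^d=(\Rd,\norm{\cdot}_p)$. The case $p=2$ is the \emph{geometric median}, the case $p=1$ contains the Hamming and Kendall-tau metrics, and $p=\infty$ contains every finite metric.

When $P$ is large, one would like to work with a small weighted subset $Q$ instead. A \emph{strong coreset} approximates the cost of every center. It cannot be found in sublinear time, because one distant point may account for most of the cost. A \emph{weak coreset} only promises that centers which are nearly optimal for $Q$ are nearly optimal for $P$. Random samples have this property, but it is of no help when the center must satisfy a constraint, such as being sparse or being an input point.

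Carmel and Krauthgamer~\cite{CK26a} proposed a notion between these two. The set $Q$ is a \emph{stable $(\epsilon,\eta)$-coreset} of $P$ if for all $x,y\in\Xspace$,
\begin{equation}\label{eq:stable}
\cost(x,Q)\le(1+\epsilon)\cost(y,Q)\quad\Longrightarrow\quad \cost(x,P)\le(1+\eta)\cost(y,P).
\end{equation}
A single such $Q$ serves every constrained version of the problem. They proved that $O(\epsilon^{-2}\log d)$ uniform samples give a stable $(\epsilon,O(\epsilon))$-coreset in $\ell_1^d$ with constant probability. Carmel, Krauthgamer and Petruschka~\cite{CKP26} proved the dimension-free bound $O(\epsilon^{-2}\log\frac1\epsilon)$ for the geometric median. The best result to date, again by Carmel and Krauthgamer~\cite{CK26b}, is that for $1\le p\le2$, a uniform sample of size $O(\epsilon^{-2}\delta^{-1})$ is a stable $(\delta\epsilon,8\epsilon)$-coreset in $\ell_p^d$ with probability $1-\delta$.

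That proof embeds $\ell_p^d$ into squared Euclidean distance and analyzes the $1$-mean problem. This route has two limits. The factor $\delta^{-1}$ is necessary for uniform sampling in the $1$-mean problem~\cite{CK26b}, and the embedding does not exist for $p>2$ and $d\ge3$. We remove both limits; see Table~\ref{tab:comparison}.

\renewcommand{\arraystretch}{1.25}
\begin{table}[t]
\centering
\caption{Number of uniform samples that yield a stable $(\delta\epsilon,O(\epsilon))$-coreset for $1$-median in $\ell_p^d$ with probability $1-\delta$. Rows marked $\dagger$ are for constant $\delta$. The lower bounds in the last three rows hold for all algorithms.}
\medskip
\begin{tabular}{|l|l|l|}
\hline
Norm & Sample size & Reference\\
\hline
$p=1$ & $O(\epsilon^{-2}\log d)\ ^\dagger$ & \cite{CK26a}\\
$p=2$ & $O(\epsilon^{-2}\log\frac1\epsilon)\ ^\dagger$ & \cite{CKP26}\\
$1\le p\le2$ & $O(\epsilon^{-2}\delta^{-1})$ & \cite{CK26b}\\
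\hline
$1\le p\le2$ & $\Theta(\epsilon^{-2}\log\frac1\delta)$ & Theorems~\ref{thm:main} and~\ref{thm:lower}\\
$2<p<\infty$ & $\Theta_p(\min\{\epsilon^{-p},d^{1-2/p}\epsilon^{-2}\}+\epsilon^{-2}\log\frac1\delta)$ & Theorems~\ref{thm:main} and~\ref{thm:lower}\\
$p=\infty$ & $\Theta(\epsilon^{-2}(d+\log\frac1\delta))$ & Theorems~\ref{thm:main} and~\ref{thm:lower}\\
\hline
\end{tabular}
\label{tab:comparison}
\end{table}

\subsection{Our Results}

For $\epsilon,\delta\in(0,1)$, with the convention $\epsilon^{-\infty}=\infty$, define
\[
N_{p,d}(\epsilon):=\begin{cases}\epsilon^{-2}&1\le p\le2,\\ \min\{\epsilon^{-p},\,d^{1-2/p}\epsilon^{-2}\}&2\le p\le\infty,\end{cases}
\qquad
M_{p,d}(\epsilon,\delta):=N_{p,d}(\epsilon)+\epsilon^{-2}\ln\tfrac1\delta .
\]
A uniform sample may be drawn with or without replacement. Below, $C_0$ is a sufficiently large universal constant; in particular, it does not depend on $p$.

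\begin{theorem}\label{thm:main}
Let $p\in[1,\infty]$, let $\epsilon,\delta\in(0,\frac14]$, and let $P\subset\Rd$ be finite. With probability at least $1-\delta$, a uniform sample of size $m\ge M_{p,d}(\epsilon/C_0,\delta)$ from $P$ is a stable $(\delta\epsilon,6\epsilon)$-coreset for $1$-median in $\ell_p^d$.
\end{theorem}

For $p\le2$, this improves the dependence on $1/\delta$ in~\cite{CK26b} exponentially. For $2<p<\infty$, it is to our knowledge the first dimension-free bound for stable coresets.

For the geometric median the constants are explicit. Recall that a metric has \emph{negative type} if its square root embeds isometrically into Hilbert space. This holds for $\ell_p^d$ with $1\le p\le2$~\cite{Sch38}.

\begin{theorem}\label{thm:euclid}
Let $\epsilon,\delta\in(0,\frac14]$, and let $P$ be a finite multiset in $\ell_2^d$ or in any other metric space of negative type. With probability at least $1-\delta$, a uniform sample of size
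\[
m\ge\epsilon^{-2}\Big(1+\sqrt{2\ln(2/\delta)}\Big)^2
\]
is both a stable $(0,\frac{2\epsilon}{1-\epsilon})$-coreset and a stable $(\delta\epsilon,6\epsilon)$-coreset for $1$-median.
\end{theorem}

As in~\cite{CK26b}, the first parameter in these theorems is $\delta\epsilon$ and not $\epsilon$. For a plain uniform sample this is unavoidable at every sample size (Proposition~\ref{prop:outlier}). A simple post-processing step removes the loss. Given a sample $Q$ of size $m$, choose $c\in Q$ that minimizes $\cost(c,Q)$, and delete the $\lceil\epsilon m\rceil$ points of $Q$ farthest from $c$. We call the result the \emph{$\epsilon$-trimmed sample}.

\begin{theorem}\label{thm:trim}
In the setting of Theorem~\ref{thm:main}, suppose that $\epsilon\le\frac1{20}$. With probability at least $1-\delta$, the $\epsilon$-trimmed sample $Q'$ satisfies, for all $x,y\in\Rd$ and all $K\ge1$,
\[
\cost(x,Q')\le K\cost(y,Q')\quad\Longrightarrow\quad\cost(x,P)\le(1+54\epsilon)K\cost(y,P).
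\]
In particular, $Q'$ is a stable $(\epsilon,O(\epsilon))$-coreset.
\end{theorem}

These sample sizes are optimal among all algorithms that query points of the input list, possibly adaptively, and output an explicit weighted point set. The proof is in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $p\in[1,\infty]$, $d\ge1$, $\epsilon\in(0,1/C_0)$ and $\delta\in(0,\frac14]$. Suppose that an algorithm queries at most $m$ points and, on every input in $\ell_p^d$, outputs a stable $(0,\frac{2\epsilon}{1-\epsilon})$-coreset with probability at least $1-\delta$. Then
\[
m\ge M_{p,d}(C_0\epsilon,\delta)\qquad\text{and}\qquad
m\ge\epsilon^{-2}\Big(\sqrt{1+2(1-\epsilon^2)\ln\tfrac1{2\delta}}-1\Big)^2 .
\]
\end{theorem}

By Theorems~\ref{thm:euclid} and~\ref{thm:lower}, the query complexity of a stable $(0,\eta)$-coreset for the geometric median is $(8+o(1))\,\eta^{-2}\ln\frac1\delta$ as $\eta,\delta\to0$. In high dimension, the term $\epsilon^{-p}$ is needed even if the whole input may be read (Proposition~\ref{prop:size}).

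\begin{remark}
The upper and lower bounds match up to a universal constant factor in $\epsilon$. This is a universal constant factor in $m$ for $p\le2$ and for $p=\infty$, and a factor of at most $2^{O(p)}$ otherwise. We do not address $k>1$ centers, nor the optimal size of weak coresets for $p>2$.
\end{remark}

\subsection{Technical Overview}

Following~\cite{CK26a,CKP26}, we bound the \emph{relative cost-difference approximation} (RCDA) error of the sample. By the triangle inequality, one sample point changes this error by at most $2/m$, however far away it lies. Hence the error has a sub-Gaussian tail, and it suffices to bound its expectation. For $p\le2$ the expectation is bounded by the calculation in~\cite{CK26b}, so this case is short.

Most of the work concerns $p>2$. A variance bound reduces the problem to centers in one ball, with no loss from the number of scales. It then remains to prove that, for arbitrary points $a_i$ and random signs $\sigma_i$,
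\[
\EE\sup_{\norm x_p\le1}\Big|\sum_{i=1}^m\sigma_i\big(\norm{x-a_i}_p-\norm{a_i}_p\big)\Big|\le C\sqrt m\,\min\{m,d\}^{1/2-1/p}.
\]
If each distance is replaced by its $p$-th power, the sum splits over the coordinates. A Lagrange multiplier for the constraint $\norm x_p\le1$ then leaves one-dimensional integrals, which we can estimate directly. The obstacle is that $u\mapsto u^{1/p}$ is not Lipschitz near $0$. The replacement is therefore valid only when each distance is bounded below in terms of the distance to a fixed reference point (Lemma~\ref{lem:local}).

For $p\le4$, we supply reference points by a greedy packing at each scale. For large $p$ this would lose a factor exponential in $p$. We instead build a small \emph{one-sided net}: for every center $x$, it has a point that is not much farther than $x$ from any $a_i$. One side suffices because $u^{1/p}$ is concave. This gives the dimension-free bound. For the bound in terms of $d$, we write the $\ell_p$ norm as an average of weighted $\ell_\infty$ norms and use chaining.

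\subsection{Related Work}

Weak coresets for the geometric median from uniform samples were studied in~\cite{CSS21,HJL23,WY24}, culminating in size $\widetilde O(\epsilon^{-2})$. Comparing two centers by sampling differences of distances goes back to Indyk~\cite{Ind99}. High-probability sublinear algorithms for the mean appear in~\cite{BRSS24}. Discarding far sample points is a standard device, both for sublinear algorithms~\cite{CSS21} and in robust statistics~\cite{LM21}. Approximation-preserving coresets~\cite{PSS26} are another notion between weak and strong, in which a solution is post-processed after it is found.

Ivanov, Jung and Nasz\'odi~\cite{IJN26} prove dimension-free bounds on the VC dimension of balls with a margin in $L_p$ spaces. This is a combinatorial relative of our Theorem~\ref{thm:rad}, though we do not use it. Our one-sided net adapts the greedy argument for minimum enclosing balls of B\u{a}doiu, Har-Peled and Indyk~\cite{BHI02}. The passage from $\ell_p$ to $\ell_\infty$ by exponential weights is known from sketching~\cite{And17}.

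\section{Preliminaries}

For a multiset $S$ and a function $f$, we write $Sf$ for the average of $f$ over $S$. We assume that $P$ has two distinct points, as otherwise all our upper bounds are trivial. We also assume that an optimal center $\mu$ exists, as it does in $\ell_p^d$ and in finite spaces, and we set $\opt:=\cost(\mu,P)>0$. Averaging the triangle inequality over $P$ gives
\begin{equation}\label{eq:triangle}
\forall x,y\in\Xspace,\qquad \dist(x,y)\le\cost(x,P)+\cost(y,P).
\end{equation}
The letter $C$ denotes a universal constant that may change from line to line, and $\sigma_1,\dots,\sigma_m$ are independent uniform signs. It is convenient to invert $N_{p,d}$. Let $\Lambda_{p,d}(m):=m^{-1/2}$ for $p\le2$, and $\Lambda_{p,d}(m):=m^{-1/2}\min\{m,d\}^{1/2-1/p}$ for $p\ge2$. Then for $\epsilon\in(0,1)$,
\begin{equation}\label{eq:invert}
\Lambda_{p,d}(m)\le\epsilon\quad\Longleftrightarrow\quad m\ge N_{p,d}(\epsilon).
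\end{equation}

We use the following standard facts; for (F1)--(F5) see~\cite{BLM13,LT91}.
\begin{itemize}
\item[(F1)] \emph{Bounded differences.} Let $Z$ be a function of $m$ independent variables, and suppose that changing one of them changes $Z$ by at most $b$. Then $\EE e^{\lambda(Z-\EE Z)}\le e^{\lambda^2mb^2/8}$ for all $\lambda$. Consequently, any $J$ such functions satisfy $\EE\max_kZ_k\le\max_k\EE Z_k+b\sqrt{m\ln(J)/2}$.
\item[(F2)] \emph{Efron--Stein.} We have $\Var Z\le\frac12\sum_i\EE(Z-Z^{(i)})^2$, where $Z^{(i)}$ is obtained by resampling the $i$-th variable. For $Z=\sup_{v\in T}|\sum_i\sigma_iv_i|$, this gives $\Var Z\le4\sup_{v\in T}\norm v_2^2$.
\item[(F3)] \emph{Khintchine and Hoeffding.} For $\xi=\sum_i\sigma_iv_i$ and $k\ge1$, we have $(\EE|\xi|^k)^{1/k}\le\sqrt k\norm v_2$ and $\Pr[|\xi|>t\norm v_2]\le2e^{-t^2/2}$.
\item[(F4)] \emph{Symmetrization.} If $Q=(q_1,\dots,q_m)$ is drawn i.i.d.\ from $P$, then for every class of functions, $\EE\sup_f|Qf-Pf|\le\frac2m\EE\sup_f|\sum_i\sigma_if(q_i)|$.
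\item[(F5)] \emph{Contraction.} If $\psi_i:\RR\to\RR$ are $1$-Lipschitz with $\psi_i(0)=0$, and $T\subset\RR^m$ is bounded, then $\EE\sup_{v\in T}|\sum_i\sigma_i\psi_i(v_i)|\le2\,\EE\sup_{v\in T}|\sum_i\sigma_iv_i|$.
\item[(F6)] \emph{Sampling without replacement}~\cite{Hoe63,GN10}. The expectation of a convex function of the sample's vector of multiplicities is no larger without replacement than with replacement.
\end{itemize}
Finally, since $\sup_k(Z_k-\EE Z_k)\le(\sum_k(Z_k-\EE Z_k)^2)^{1/2}$, every countable family of random variables satisfies
\begin{equation}\label{eq:maxvar}
\EE\sup_kZ_k\le\sup_k\EE Z_k+\Big(\sum_k\Var Z_k\Big)^{1/2}.
\end{equation}

\section{RCDA via Concentration}\label{sec:rcda}

We use the pairwise form of RCDA from~\cite{CKP26}.

\begin{definition}
For $x,y\in\Xspace$, let
\[
h_{x,y}(a):=\frac{\dist(x,a)-\dist(y,a)}{\cost(x,P)+\cost(y,P)}.
\]
The \emph{RCDA error} of $Q$ is $\Delta(Q):=\sup_{x,y}(Qh_{x,y}-Ph_{x,y})$.
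\end{definition}

Since $h_{y,x}=-h_{x,y}$, the supremum also bounds absolute values. By~\eqref{eq:triangle}, $|h_{x,y}|\le1$. The next proposition is the argument of~\cite{CK26a,CKP26}, with the constants made explicit.

\begin{proposition}\label{prop:stable}
Suppose that $\Delta(Q)\le\gamma<1$ and $\cost(\mu,Q)\le\alpha\opt$, where $\alpha\ge1$. Then for every $\kappa\ge0$, the set $Q$ is a stable $(\kappa,\eta)$-coreset with
\[
1+\eta=\frac{1+\gamma+\kappa(\alpha+2\gamma)}{1-\gamma}.
\]
For $\kappa=0$, the assumption on $\cost(\mu,Q)$ is not needed.
\end{proposition}

\begin{proof}
If $\cost(x,Q)\le(1+\kappa)\cost(y,Q)$, then the pair $x,y$ gives
\[
\cost(x,P)-\cost(y,P)\le\kappa\cost(y,Q)+\gamma\big(\cost(x,P)+\cost(y,P)\big).
\]
The pair $y,\mu$ gives
\[
\cost(y,Q)\le\cost(y,P)+(\alpha-1)\opt+\gamma\big(\cost(y,P)+\opt\big)\le(\alpha+2\gamma)\cost(y,P).
\]
Substitute and rearrange.
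\end{proof}

The boundedness of $h_{x,y}$ reduces high-probability bounds to bounds in expectation.

\begin{lemma}\label{lem:conc}
Let $\mathcal H$ be a class of functions $P\to[-1,1]$, and let $Z(Q):=\sup_{h\in\mathcal H}(Qh-Ph)$. Let $\bar Z$ be the expectation of $Z(Q)$ for $m$ i.i.d.\ samples. Then a uniform sample $Q$ of size $m$, with or without replacement, satisfies $Z(Q)\le\bar Z+\sqrt{2\ln(1/\delta)/m}$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Replacing one sample point changes $Z$ by at most $2/m$. By (F1), $\EE e^{\lambda(Z-\bar Z)}\le e^{\lambda^2/(2m)}$ for i.i.d.\ samples. For $\lambda\ge0$, the function $e^{\lambda Z}$ is convex in the vector of multiplicities, so by (F6) the same bound holds without replacement. Markov's inequality with $\lambda=mt$ gives $\Pr[Z>\bar Z+t]\le e^{-mt^2/2}$.
\end{proof}

In the rest of this section, $Q$ consists of $m$ i.i.d.\ samples from $P$. The following calculation is due to~\cite{CK26b}.

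\begin{lemma}\label{lem:negtype}
If $\Xspace$ has negative type, then $\EE\Delta(Q)\le1/\sqrt m$.
\end{lemma}

\begin{proof}
Let $\varphi$ map $\Xspace$ into Hilbert space with $\norm{\varphi(x)-\varphi(y)}^2=\dist(x,y)$. Translate so that $P\varphi=0$, and let $V:=P\norm\varphi^2$. Then $\cost(x,P)=\norm{\varphi(x)}^2+V\ge2\sqrt V\norm{\varphi(x)}$, and
\[
(Q-P)\big(\dist(x,\cdot)-\dist(y,\cdot)\big)=-2\langle\varphi(x)-\varphi(y),Q\varphi\rangle .
\]
Hence $\Delta(Q)\le\norm{Q\varphi}/\sqrt V$, and $\EE\norm{Q\varphi}^2=V/m$.
\end{proof}

For other norms, we reduce to centers in the unit ball. For a finite-dimensional normed space $X$, define
\[
\Rad_m(X):=\sup_{a_1,\dots,a_m\in X}\ \EE\sup_{\norm x\le1}\Big|\sum_{i=1}^m\sigma_i\big(\norm{x-a_i}-\norm{a_i}\big)\Big|.
\]

\begin{lemma}\label{lem:scale}
For every finite $P\subset X$, we have $\EE\Delta(Q)\le8\Rad_m(X)/m+8/\sqrt m$.
\end{lemma}

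\begin{proof}
Translate so that $\mu=0$. Let $f_x(a):=\norm{x-a}-\norm a-\norm x$, so that $-2\min\{\norm x,\norm a\}\le f_x(a)\le0$. For $k\ge1$, let $r_k:=2^k\opt$ and
\[
Z_k:=\frac1{r_k}\sup_{\norm x\le r_k}|Qf_x-Pf_x|.
\]
By~\eqref{eq:triangle}, $\norm x\le2\cost(x,P)$. Thus the least $k\ge1$ with $\norm x\le r_k$ satisfies $r_k\le4\cost(x,P)$, and so $|Qf_x-Pf_x|\le4\cost(x,P)\sup_kZ_k$. It follows that $\Delta(Q)\le4\sup_kZ_k$.

The term $\norm x$ cancels in $Qf_x-Pf_x$, so (F4) and scaling give $\EE Z_k\le2\Rad_m(X)/m$. For $\norm x\le r_k$ we have $|f_x(q)-f_x(q')|^2\le4r_k(\norm q+\norm{q'})$. Therefore (F2) gives
\[
\Var Z_k\le\frac m2\cdot\frac{8r_k\opt}{m^2r_k^2}=\frac{4\cdot2^{-k}}m .
\]
The variances sum to at most $4/m$, and~\eqref{eq:maxvar} completes the proof.
\end{proof}

\section{Rademacher Averages of \texorpdfstring{$\ell_p$}{lp} Distances}\label{sec:rad}

This section proves our main technical result. Throughout, $\norm\cdot$ denotes $\norm\cdot_p$, and the points $a_1,\dots,a_m\in\Rd$ are fixed and arbitrary.

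\begin{theorem}\label{thm:rad}
For all $p\in[2,\infty]$ and $m,d\ge1$, we have $\Rad_m(\ell_p^d)\le C\sqrt m\,\min\{m,d\}^{1/2-1/p}$.
\end{theorem}

The theorem follows from Propositions~\ref{prop:smallp}, \ref{prop:dimfree} and~\ref{prop:dim} below, together with the trivial bound $\Rad_m\le m$ for $p=\infty$.

\subsection{A Local Bound}

We begin with sums that split over the coordinates.

\begin{lemma}\label{lem:lagrange}
Let $2\le p<\infty$, $\alpha\in[1,p-1]$ and $q:=p/(p-\alpha)$. For $i\le m$ and $j\le d$, let $c_{ij}:\RR\to\RR$ be measurable with $|c_{ij}(t)|\le v_{ij}|t|^{\alpha-1}$. Let $V\in\Rd$ have coordinates $V_j:=(\sum_iv_{ij}^2)^{1/2}$. Then
\[
\EE\sup_{\norm x\le1}\Big|\sum_j\int_0^{x_j}\sum_i\sigma_ic_{ij}(t)\,dt\Big|\le5\sqrt{q+1}\,\norm V_q .
\]
\end{lemma}

\begin{proof}
We may discard the coordinates with $V_j=0$. Put $\xi_j(t):=\sum_i\sigma_ic_{ij}(t)$, $W_j:=\sqrt{q+1}\,V_j$ and $\lambda:=\norm W_q$. Since $\sum_j\int_0^{|x_j|}\lambda t^{p-1}dt\le\lambda$ on the unit ball, the supremum is at most
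\[
\lambda+\sum_j\int_\RR\big(|\xi_j(t)|-\lambda|t|^{p-1}\big)_+\,dt .
\]
Define $t_j>0$ by $t_j^{p-\alpha}=W_j/\lambda$. Using $(u-L)_+\le\min\{u,u^{q+1}/L^q\}$ for $u\ge0$, together with (F3), we get
\[
\EE\big(|\xi_j(t)|-\lambda|t|^{p-1}\big)_+\le W_j|t|^{\alpha-1}\min\{1,(t_j/|t|)^p\}.
\]
The integral of the right-hand side over $\RR$ is
\[
2W_jt_j^\alpha\Big(\frac1\alpha+\frac1{p-\alpha}\Big)\le4W_jt_j^\alpha=4\lambda(W_j/\lambda)^q .
\]
These terms sum to $4\lambda$.
\end{proof}

The next lemma handles functions of the distances that ignore small values.

\begin{lemma}\label{lem:local}
Let $2\le p<\infty$, $z\in\Rd$, $r>0$ and $\tau,\gamma\in(0,1]$. Put $s_i:=\max\{\norm{z-a_i},r/4\}+\tau r$, and let $\phi_i:[0,\infty)\to\RR$ be $1$-Lipschitz and constant on $[0,\gamma s_i]$. Then
\[
\EE\sup_{\norm{x-z}\le r}\Big|\sum_i\sigma_i\big(\phi_i(\norm{x-a_i})-\phi_i(\norm{z-a_i})\big)\Big|
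\le C\gamma^{1-p}\,r\sqrt m\,\Big(\min\{m,d\}^{\frac12-\frac1p}+\tau^{1-\frac p2}+16^p\Big).
\]
\end{lemma}

\begin{proof}
Translate and scale so that $z=0$ and $r=1$. The map $u\mapsto\phi_i(u^{1/p})$ is Lipschitz with constant $(\gamma s_i)^{1-p}/p$. By (F5), the left-hand side is at most $2\gamma^{1-p}\,\EE\sup_{\norm x\le1}|G(x)|$, where
\[
G(x):=\sum_i\sigma_i\frac{\norm{x-a_i}^p-\norm{a_i}^p}{p\,s_i^{p-1}} .
\]
Let $\theta(u):=\sgn(u)|u|^{p-1}$ and $c_{ij}(t):=s_i^{1-p}\big(\theta(t-a_{ij})-\theta(t)\big)$. Then
\[
G(x)=\norm x^p\sum_i\frac{\sigma_i}{p\,s_i^{p-1}}+\sum_j\int_0^{x_j}\sum_i\sigma_ic_{ij}(t)\,dt .
\]
Since $s_i\ge1/4$, the first term contributes at most $4^p\sqrt m$. For the second, $\theta'(u)=(p-1)|u|^{p-2}$ implies
\[
|c_{ij}(t)|\le s_i^{1-p}\big((|t|+|a_{ij}|)^{p-1}-|t|^{p-1}\big).
\]
Put $n_i:=s_i-\tau\ge\norm{a_i}$ and $u_{ij}:=|a_{ij}|/n_i$, so that $\sum_ju_{ij}^p\le1$ for each $i$. We write each $c_{ij}$ as the sum of its restrictions to three ranges of $t$, and apply Lemma~\ref{lem:lagrange} once for each range.

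\emph{Small $t$: $|t|\le\tau u_{ij}$.} Here $|t|+|a_{ij}|\le s_iu_{ij}$, so $|c_{ij}(t)|\le u_{ij}^{p-1}$. Take $\alpha=1$, so that $q=p/(p-1)\le2$, and $V_j^2=\sum_iu_{ij}^{2p-2}$. Since $q\le2$, we have $\norm V_q^q\le\sum_{i,j}u_{ij}^p\le m$. Since $2p-2\ge p$, we also have $\norm V_q\le d^{1/q-1/2}\norm V_2\le d^{1/2-1/p}\sqrt m$. This range contributes at most $C\sqrt m\min\{m,d\}^{1/2-1/p}$.

\emph{Intermediate $t$: $|t|=wu_{ij}$ with $\tau<w\le n_i$.} The function $w\mapsto(w+n_i)^2/w$ decreases on $(0,n_i]$, so it is at most $s_i^2/\tau$ here. Thus
\[
(w+n_i)^{p-1}\le2s_i\,(s_i^2w/\tau)^{p/2-1},\qquad\text{and so}\qquad |c_{ij}(t)|\le2\tau^{1-p/2}u_{ij}^{p/2}|t|^{p/2-1}.
\]
Take $\alpha=p/2$ and $q=2$. Then $\norm V_2\le2\tau^{1-p/2}\sqrt m$, and this range contributes at most $C\tau^{1-p/2}\sqrt m$.

\emph{Large $t$: all remaining $t$.} Here $|t|>|a_{ij}|$, so
\[
|c_{ij}(t)|\le s_i^{1-p}\,p\,(2|t|)^{p-2}|a_{ij}|\le p\,8^{p-2}u_{ij}|t|^{p-2}.
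\]
Take $\alpha=p-1$ and $q=p$. The triangle inequality in $\ell_{p/2}$ gives $\norm{(\sum_iu_{ij}^2)_j}_{p/2}\le m$, so $\norm V_p\le p\,8^{p-2}\sqrt m$. This range contributes at most $C\,16^p\sqrt m$.
\end{proof}

\subsection{The Range \texorpdfstring{$2\le p\le4$}{2<=p<=4}}

\begin{proposition}\label{prop:smallp}
Theorem~\ref{thm:rad} holds for $2\le p\le4$.
\end{proposition}

\begin{proof}
Let $R:=\sqrt m\min\{m,d\}^{1/2-1/p}$. We use Lemma~\ref{lem:local} with $\tau=1$ and $\gamma=1/10$, for which its bound is $CrR$. Let $g_r(t):=\max\{t,r\}-\max\{t,r/2\}$. This function is $1$-Lipschitz, equals $r/2$ on $[0,r/2]$, and vanishes on $[r,\infty)$. For $t\ge0$,
\begin{equation}\label{eq:telescope}
t=\max\{t,1\}-\sum_{r\in\{1,1/2,1/4,\dots\}}g_r(t).
\end{equation}

We start with the first term. Let $\phi_i(t):=\max\{t,1,\norm{a_i}-1\}$. For $\norm x\le1$ we have $\phi_i(\norm{x-a_i})=\max\{\norm{x-a_i},1\}$. Moreover, $\max\{1,\norm{a_i}-1\}\ge(\norm{a_i}+\frac54)/10$. So Lemma~\ref{lem:local} applies with $z=0$ and radius $1$, and the first term of~\eqref{eq:telescope} contributes at most $CR$. Since the values of $r$ sum to $2$, it remains to show that for each $r$,
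\begin{equation}\label{eq:onescale}
\EE\sup_{x\in\Rd}\Big|\sum_i\sigma_ig_r(\norm{x-a_i})\Big|\le CrR .
\end{equation}

Let $I(x):=\{i:\norm{x-a_i}\le r\}$. Choose points $z_1,z_2,\dots$ greedily, for as long as possible, so that $I(z_l)$ is nonempty, disjoint from $I(z_1),\dots,I(z_{l-1})$, and as large as possible subject to this. Assign each $x$ with $I(x)\ne\emptyset$ to the first $l$ for which $I(x)$ meets $I(z_l)$, and let $T_l$ be the set of points assigned to $l$. Every $x\in T_l$ satisfies
\[
\norm{x-z_l}\le2r,\qquad |I(x)|\le|I(z_l)|,\qquad \norm{z_l-a_i}\le3r\ \text{ for all }i\in I(x).
\]
Let $Z_l$ be the supremum in~\eqref{eq:onescale} restricted to $T_l$. Points in no $T_l$ contribute zero.

Apply Lemma~\ref{lem:local} with center $z_l$ and radius $2r$, taking $\phi_i:=g_r$ if $\norm{z_l-a_i}\le3r$, and $\phi_i:=0$ otherwise. In the first case $s_i\le5r$, so $\phi_i$ is constant on $[0,s_i/10]$, as required. The subtracted term $\sum_i\sigma_i\phi_i(\norm{z_l-a_i})$ has expected absolute value at most $r\sqrt m$. Hence $\EE Z_l\le CrR$. By (F2), $\Var Z_l\le r^2|I(z_l)|$. The sets $I(z_l)$ are disjoint, so these variances sum to at most $r^2m$. Now~\eqref{eq:maxvar} gives~\eqref{eq:onescale}.
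\end{proof}

\subsection{A Dimension-Free Bound for \texorpdfstring{$p\ge4$}{p>=4}}

To keep the constant independent of $p$, we must apply Lemma~\ref{lem:local} with $\gamma=1-O(1/p)$. The following one-sided net provides the reference points.

\begin{lemma}\label{lem:net}
Let $2\le p<\infty$, $a_0,\dots,a_m\in\Rd$, $\rho>0$ and $\beta\in(0,1]$. There is a set $\mathcal N\subset\Rd$ of size at most $(m+1)^{(2/\beta)^p}$ with the following property. For every $x$ with $\min_i\norm{x-a_i}\le\rho$, there is $z\in\mathcal N$ such that $\norm{z-x}\le2\rho$ and
\begin{equation}\label{eq:onesided}
\norm{z-a_i}\le\norm{x-a_i}+\beta\rho\qquad\text{for all }i .
\end{equation}
\end{lemma}

\begin{proof}
Given $x$, choose $i_0$ with $\norm{x-a_{i_0}}\le\rho$, and translate so that $a_{i_0}=0$. Let $S_0:=\Rd$, and for each $k$ let $z_k$ be the unique point of least norm in the closed convex set $S_k$. If $z_k$ satisfies~\eqref{eq:onesided}, stop and return it. Otherwise choose a violated index $i_{k+1}$ and set
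\[
S_{k+1}:=S_k\cap\big\{y:\norm{y-a_{i_{k+1}}}\le\norm{z_k-a_{i_{k+1}}}-\beta\rho\big\}.
\]
Every $S_k$ contains $x$, so $\norm{z_k}\le\rho$ and $\norm{z_k-x}\le2\rho$. By construction, $\norm{z_{k+1}-z_k}\ge\beta\rho$. The midpoint of $z_k$ and $z_{k+1}$ lies in $S_k$, so Clarkson's inequality~\cite{Cla36} gives
\[
\norm{z_k}^p+\Big(\frac{\beta\rho}2\Big)^p\le\Big\lVert\frac{z_{k+1}+z_k}2\Big\rVert^p+\Big\lVert\frac{z_{k+1}-z_k}2\Big\rVert^p\le\frac{\norm{z_{k+1}}^p+\norm{z_k}^p}2 .
\]
Thus $\norm{z_k}^p$ grows by at least $2(\beta\rho/2)^p$ in each step. With $K:=(2/\beta)^p\ge4$, there are at most $K/2$ steps. The returned point is determined by the sequence $i_0,i_1,\dots$, and the number of such sequences is at most $(m+1)^{K/2+2}\le(m+1)^K$.
\end{proof}

\begin{proposition}\label{prop:dimfree}
For $4\le p<\infty$, we have $\Rad_m(\ell_p^d)\le Cm^{1-1/p}$.
\end{proposition}

\begin{proof}
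Let $\tau:=m^{-1/p}$, so that the goal is $C\tau m$. Since $\Rad_m\le m$, we may assume that $\tau\le16^{-4}$. Then
\begin{equation}\label{eq:large-m}
16^p\le m^{1/4}\le m^{1/2-1/p}=\tau^{1-p/2}.
\end{equation}
Set $a_0:=0$, $\beta:=\max\{1/p,4\tau\}$ and $\gamma:=1-2/p$. Note that $\gamma^{1-p}\le16$.

\emph{Cells.} For $\norm x\le1$, let $\rho$ be the least of $\tau,2\tau,4\tau,\dots$ that is at least $\min_{0\le i\le m}\norm{x-a_i}$. Then $\rho\le2$, and $\norm{x-a_i}\ge\rho/2-\tau$ for all $i$. Let $z$ be the point that Lemma~\ref{lem:net} provides for $x$, $\rho$ and $\beta$. Partition the unit ball into cells according to the pair $(\rho,z)$.

The number of cells is $J\le(2+\log_2\frac1\tau)(m+1)^K$, where $K=(2/\beta)^p$. Using $2/\beta\le2p$ for three of the $p$ factors and $2/\beta\le1/(2\tau)$ for the others, we get $K\le(2p)^3(2\tau)^{3-p}$. Since $\ln m=p\ln\frac1\tau\le p/\tau$,
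\begin{equation}\label{eq:cells}
\ln J\le CKp/\tau\le Cp^42^{-p}\tau^{2-p}\le C\tau^2m .
\end{equation}

\emph{One cell.} Fix a nonempty cell $T$ with pair $(\rho,z)$, and let
\[
Z_T:=\sup_{x\in T}\Big|\sum_{i=1}^m\sigma_i\big(\norm{x-a_i}-\norm{a_i}\big)\Big|.
\]
Let $s_i:=\max\{\norm{z-a_i},\rho/2\}+2\rho\tau$, which is the quantity in Lemma~\ref{lem:local} for $r=2\rho$. For $x\in T$, by~\eqref{eq:onesided} and the choice of $\rho$,
\[
\norm{x-a_i}\ge s_i-2\rho\tau-\beta\rho-\tau\ge\gamma s_i-13\tau ,
\]
where we used $\rho\le2$ and $\beta\rho\le\rho/p+8\tau\le2s_i/p+8\tau$. Let $\phi_i(t):=\max\{t,\gamma s_i\}$, and write $\norm{x-a_i}-\norm{a_i}$ as
\[
\big[\norm{x-a_i}-\phi_i(\norm{x-a_i})\big]+\big[\phi_i(\norm{x-a_i})-\phi_i(\norm{z-a_i})\big]+\big[\phi_i(\norm{z-a_i})-\norm{a_i}\big].
\]
The first bracket has absolute value at most $13\tau$, so it contributes at most $13\tau m$ to $\EE Z_T$. The second contributes at most $C\tau m$, by Lemma~\ref{lem:local} and~\eqref{eq:large-m}. The third does not depend on $x$. Its absolute value is at most $1+13\tau+4\le6$, because the three brackets sum to at most $1$ in absolute value and $\norm{x-z}\le4$. It therefore contributes at most $6\sqrt m\le6\tau m$. Altogether, $\EE Z_T\le C\tau m$.

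\emph{All cells.} Flipping one sign changes $Z_T$ by at most $2$. By (F1) and~\eqref{eq:cells},
\[
\EE\max_TZ_T\le C\tau m+\sqrt{2m\ln J}\le C\tau m .\qedhere
\]
\end{proof}

\subsection{A Dimension-Dependent Bound for \texorpdfstring{$p\ge4$}{p>=4}}

\begin{proposition}\label{prop:dim}
For $4\le p\le\infty$, we have $\Rad_m(\ell_p^d)\le Cd^{1/2-1/p}\sqrt m$.
\end{proposition}

\begin{proof}
Let $w_j:=E_j^{-1/p}$, where $E_1,\dots,E_d$ are independent standard exponential variables; for $p=\infty$ let $w_j:=1$. Write $wx$ for the coordinatewise product. For finite $p$ we have $\Pr[w_j\ge t]\le t^{-p}$ and $\Pr[\norm{wv}_\infty\le t]=\exp(-\norm v^p/t^p)$. So for all $p\in[4,\infty]$,
\[
\EE_w\norm{wv}_\infty=g\norm v,\qquad\text{where } g:=\EE w_1=\Gamma(1-1/p)\in[1,2].
\]
Define $F_w(y):=\sum_i\sigma_i(\norm{y-wa_i}_\infty-\norm{wa_i}_\infty)$. It suffices to bound $\EE_\sigma\sup_{\norm x\le1}|\EE_wF_w(wx)|$.

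\emph{Chaining for fixed $w$.} For $k\in\ZZ$, let $h_k:=2^kd^{-1/p}$, and let $[y]_k\in\ZZ^d$ be $y/h_k$ with each coordinate rounded toward zero. For $n\in\ZZ^d$, let $n'$ be $n/2$ rounded in the same way, and put
\[
\Xi_{k,n}:=F_w(h_kn)-F_w(h_{k+1}n').
\]
This is a Rademacher sum with coefficients bounded by $h_k$, and $\Xi_{k,0}=0$. Since $[y]_{k+1}=([y]_k)'$, telescoping gives $F_w(y)=\sum_{k\in\ZZ}\Xi_{k,[y]_k}$.

Let $H(l):=d^{1/4}l^{3/4}$. For an integer $l\ge1$, put $s:=\min\{l,d\}$ and $S:=\max\{l,d\}$. The number of $n\in\ZZ^d$ with $\norm n_1=l$ is at most
\[
2^s\binom{l+d}s\le(4eS/s)^s\le\exp(Cs^{3/4}S^{1/4})\le e^{CH(l)}.
\]
Define
\[
Y_k:=\sup_{n\ne0}\frac{|\Xi_{k,n}|}{h_k\sqrt{mH(\norm n_1)}} .
\]
By (F3) and a union bound, $\Pr_\sigma[Y_k>t]\le2\sum_{l\ge1}e^{(C-t^2/2)H(l)}$. As $H(l)\ge l^{3/4}$, this is at most $Ce^{-t^2/4}$ once $t$ exceeds a universal constant. Hence $\EE_\sigma Y_k^2\le C$ for every $w$ and $k$.

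\emph{Averaging over $w$.} Fix $x$ with $\norm x\le1$. We claim that
\begin{equation}\label{eq:sparse}
\EE_w\norm{[wx]_k}_1\le2d\,b_k,\qquad\text{where } b_k:=\begin{cases}2^{-k}&k\le0,\\2^{-4k}&k\ge1.\end{cases}
\end{equation}
For $k\le0$, the left-hand side is at most $g\norm x_1/h_k\le2d^{1-1/p}/h_k=2d\,2^{-k}$. For $k\ge1$, it is zero if $p=\infty$, and otherwise it equals
\[
\sum_j\sum_{l\ge1}\Pr\big[w_j|x_j|\ge lh_k\big]\le\sum_{l\ge1}(lh_k)^{-p}\le2d\,2^{-kp}\le2d\,2^{-4k}.
\]
This proves~\eqref{eq:sparse}. By concavity of $H$, we obtain $\EE_wH(\norm{[wx]_k}_1)\le2d\,b_k^{3/4}$. The Cauchy--Schwarz inequality now gives
\[
|\EE_wF_w(wx)|\le\sum_kh_k\sqrt m\;\EE_w\Big[Y_k\sqrt{H(\norm{[wx]_k}_1)}\Big]
\le\sqrt{2md}\,\sum_kh_k\,b_k^{3/8}\,(\EE_wY_k^2)^{1/2}.
\]
The last expression does not depend on $x$. Its expectation over $\sigma$ is at most $Cd^{1/2-1/p}\sqrt m\sum_k2^kb_k^{3/8}$, and the series equals $\sum_{k\le0}2^{5k/8}+\sum_{k\ge1}2^{-k/2}<\infty$.
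\end{proof}

\section{Upper Bounds (Proofs of Theorems~\ref{thm:main}--\ref{thm:trim})}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:euclid}]
We first show that in both settings,
\begin{equation}\label{eq:goodevent}
\Pr[\Delta(Q)>\epsilon]\le\delta/2 .
\end{equation}
For Theorem~\ref{thm:euclid}, this follows from Lemmas~\ref{lem:conc} and~\ref{lem:negtype}. For Theorem~\ref{thm:main}, i.i.d.\ samples satisfy $\EE\Delta(Q)\le C\Lambda_{p,d}(m)$, by Lemma~\ref{lem:negtype} if $p\le2$, and by Lemma~\ref{lem:scale} and Theorem~\ref{thm:rad} if $p\ge2$. By~\eqref{eq:invert}, this is at most $C\epsilon/C_0$. In addition, $\sqrt{2\ln(2/\delta)/m}\le2\epsilon/C_0$. So Lemma~\ref{lem:conc} gives~\eqref{eq:goodevent} when $C_0$ is large enough.

By Markov's inequality, $\cost(\mu,Q)\le(2/\delta)\opt$ with probability at least $1-\delta/2$. When both events hold, apply Proposition~\ref{prop:stable} with $\gamma=\epsilon$ and $\alpha=2/\delta$. For $\kappa=0$ it gives $\eta=\frac{2\epsilon}{1-\epsilon}$, and for $\kappa=\delta\epsilon$ it gives $\eta=\frac{4\epsilon+2\delta\epsilon^2}{1-\epsilon}\le6\epsilon$.
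\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
Translate so that $\mu=0$. Let $P(t)$ and $Q(t)$ be the fractions of points of $P$ and $Q$ with norm greater than $t$. For i.i.d.\ samples, the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90} states that $\Pr[\sup_t|Q(t)-P(t)|>s]\le2e^{-2ms^2}$, so this supremum has expectation at most $2/\sqrt m$. By Lemma~\ref{lem:conc} and~\eqref{eq:goodevent}, with probability at least $1-\delta$,
\[
\Delta(Q)\le\epsilon\qquad\text{and}\qquad Q(t)\le P(t)+\epsilon\ \text{ for all }t\ge0 .
\]
Assume these events, and let $k:=\lceil\epsilon m\rceil\le2\epsilon m$. Deleting $k$ points changes the average of a $[-1,1]$-valued function by at most $2k/m$. Hence $\Delta(Q')\le5\epsilon$.

We next locate the center $c$ used for trimming. Since $Q(2\opt)\le\frac12+\epsilon<1$, some $q\in Q$ has $\norm q\le2\opt$, and thus $\cost(q,P)\le3\opt$. As $\cost(c,Q)\le\cost(q,Q)$, Proposition~\ref{prop:stable} with $\kappa=0$ gives $\cost(c,P)\le4\opt$. By~\eqref{eq:triangle}, $\norm c\le5\opt$.

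Let $S'$ be the $k$ deleted points, and let $S''$ be the $k$ points of $Q$ of largest norm. Then
\[
\frac1m\sum_{q\in Q\setminus S''}\norm q=\int_0^\infty\Big(Q(t)-\frac km\Big)_+dt\le\int_0^\infty P(t)\,dt=\opt .
\]
Moreover, by the choice of $S'$,
\[
\sum_{q\in S'}\norm q\ge\sum_{q\in S'}\norm{q-c}-k\norm c\ge\sum_{q\in S''}\norm{q-c}-k\norm c\ge\sum_{q\in S''}\norm q-2k\norm c .
\]
Therefore $\cost(\mu,Q')\le\frac{1+20\epsilon}{1-2\epsilon}\opt\le(1+25\epsilon)\opt$. Proposition~\ref{prop:stable}, with $\gamma=5\epsilon$, $\alpha=1+25\epsilon$ and $\kappa=K-1$, gives
\[
1+\eta\le K\cdot\frac{1+35\epsilon}{1-5\epsilon}\le(1+54\epsilon)K.\qedhere
\]
\end{proof}

\appendix
\section{Lower Bounds}\label{app:lower}

The hard instances are supported on the vectors $\pm e_j$. Fix $D\le d$ and let $t:=D^{-1/p}$. For $u\in\{\pm1\}^D$, padded with zeros, $tu$ is a unit vector of $\ell_p^d$. For $j\le D$ and $s\in\{\pm1\}$, the distance $\norm{tu-se_j}$ takes one value $L_-$ when $u_j=s$ and another value $L_+$ when $u_j\ne s$. We claim that
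\begin{equation}\label{eq:gap}
L_-+t/2\le L_+\le2 .
\end{equation}
The second inequality is the triangle inequality. For $p=\infty$, we have $t=1$, $L_+=2$ and $L_-\le1$. For finite $p$, we have $L_\pm=F(\pm t)$, where $F(v):=(1-t^p+(1+v)^p)^{1/p}$. This function increases on $[-1,\infty)$, and for $v\ge0$,
\[
F'(v)=\Big(\frac{(1+v)^p}{1-t^p+(1+v)^p}\Big)^{1-1/p}\ge\frac12 .
\]
This proves~\eqref{eq:gap}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eta:=\frac{2\epsilon}{1-\epsilon}$. For $\beta\in(0,1)$ and $\omega\in\{\pm1\}^D$, let $\nu_\omega$ be the distribution that gives mass $(1+s\beta\omega_j)/(2D)$ to $se_j$. If $u$ and $\omega$ differ in a fraction $\zeta$ of the coordinates, then
\begin{equation}\label{eq:hamming}
\cost(tu,\nu_\omega)-\cost(t\omega,\nu_\omega)=\beta\zeta(L_+-L_-).
\end{equation}
Choose $\omega$ uniformly at random, and let $P$ be a list of $n$ independent draws from $\nu_\omega$. Even with adaptive queries, the algorithm sees at most $m$ independent draws from $\nu_\omega$. As $n\to\infty$, each of the finitely many costs $\cost(tu,P)$ converges in probability to $\cost(tu,\nu_\omega)$. Given the output $Q$, let $\hat u$ minimize $\cost(tu,Q)$ over $u\in\{\pm1\}^D$. If $Q$ is a stable $(0,\eta)$-coreset, then
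\begin{equation}\label{eq:decode}
\cost(t\hat u,P)\le(1+\eta)\cost(t\omega,P).
\end{equation}

\emph{Dependence on $p$ and $d$.} We use Assouad's method~\cite{Tsy09}. Let $D:=\min\{m,d\}$ if $p\ge2$, and $D:=1$ otherwise. Let $\beta:=\frac1{20}\sqrt{D/m}$, so that $\beta t=\Lambda_{p,d}(m)/20$. Flipping one coordinate of $\omega$ changes the law of $m$ draws by Kullback--Leibler divergence
\[
\frac mD\,\beta\ln\frac{1+\beta}{1-\beta}\le\frac{3m\beta^2}D=\frac3{400}.
\]
By Pinsker's inequality, the total variation distance is less than $1/16$. So $\Pr[\hat u_j\ne\omega_j]\ge15/32$ for each $j$. The fraction $\zeta$ of wrong coordinates is therefore at least $1/4$ with probability at least $(\frac{15}{32}-\frac14)/\frac34=\frac7{24}>\delta$. In that event, \eqref{eq:gap} and~\eqref{eq:hamming} give
\[
\frac{\cost(t\hat u,\nu_\omega)}{\cost(t\omega,\nu_\omega)}\ge1+\frac{\beta t}{16}=1+\frac{\Lambda_{p,d}(m)}{320}.
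\]
Comparing with~\eqref{eq:decode} and letting $n\to\infty$, we get $\Lambda_{p,d}(m)\le320\eta\le960\epsilon$. By~\eqref{eq:invert}, $m\ge N_{p,d}(960\epsilon)$.

\emph{Dependence on $\delta$.} This sharpens the two-point argument in~\cite{CKP26}. Take $D=1$ and any $\beta\in(\epsilon,1)$. The two candidate centers have costs $1-\beta$ and $1+\beta$, whose ratio exceeds $1+\eta$. By~\eqref{eq:decode}, $\hat u=\omega$ with probability at least $1-\delta-o(1)$, so the Bayes error for guessing $\omega$ from $m$ draws is at most $\delta$. A sign sequence with sum $S$ has probability $2^{-m}(1-\beta^2)^{m/2}(\frac{1+\beta}{1-\beta})^{\omega S/2}$. Hence, taking $S=\sum_i\sigma_i$ and using Jensen's inequality with $\EE|S|\le\sqrt m$,
\[
\delta\ge\frac12(1-\beta^2)^{m/2}\,\EE\Big(\frac{1-\beta}{1+\beta}\Big)^{|S|/2}\ge\frac12(1-\beta^2)^{m/2}\Big(\frac{1-\beta}{1+\beta}\Big)^{\sqrt m/2}.
\]
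Take logarithms, and use $\ln\frac1{1-\beta^2}\le\frac{\beta^2}{1-\beta^2}$ and $\frac12\ln\frac{1+\beta}{1-\beta}\le\frac\beta{1-\beta^2}$. This gives
\[
(1-\beta^2)\ln\frac1{2\delta}\le\frac{m\beta^2}2+\beta\sqrt m .
\]
Letting $\beta\downarrow\epsilon$ and solving for $m$ proves the second bound of the theorem.

For $\delta\le\frac14$, that bound implies $m\ge\epsilon^{-2}\ln(1/\delta)/C$. Average it with $m\ge N_{p,d}(960\epsilon)$, and use $N_{p,d}(2x)\le N_{p,d}(x)/4$ for $x<1/2$. We obtain $m\ge M_{p,d}(C_0\epsilon,\delta)$ for large enough $C_0$.
\end{proof}

In high dimension, reading the entire input does not allow a smaller coreset.

\begin{proposition}\label{prop:size}
Let $p\in[2,\infty]$ and $P=\{e_1,\dots,e_{2m}\}\subset\ell_p^{2m}$. If a weighted subset $Q\subseteq P$ with at most $m$ points is a stable $(0,\eta)$-coreset, then $\eta\ge m^{-1/p}/8$.
\end{proposition}

\begin{proof}
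Choose a set $T$ of $m$ indices $j$ with $e_j\notin Q$, and let $y:=m^{-1/p}\sum_{j\in T}e_j$. Then $\cost(-y,Q)=\cost(y,Q)$. On the other hand, \eqref{eq:gap} with $D=m$ gives $\cost(-y,P)-\cost(y,P)=\frac12(L_+-L_-)\ge m^{-1/p}/4$, while $\cost(y,P)\le2$.
\end{proof}

Finally, the factor $\delta$ in the first parameter of Theorems~\ref{thm:main} and~\ref{thm:euclid} cannot be removed without post-processing.

\begin{proposition}\label{prop:outlier}
Let $m\ge1$, $\delta\in(0,\frac14)$ and $\kappa>0$. There is a finite multiset $P\subset\RR$ such that, with probability greater than $\delta$, a uniform sample of size $m$ is not a stable $(\kappa,\eta)$-coreset for any $\eta<\kappa/(4\delta)$.
\end{proposition}

\begin{proof}
Let $n:=\lceil m/(4\delta)\rceil$, so that $m<n\le m/(2\delta)$. Let $P$ consist of $n-1$ copies of $0$ and one point at $n$. With or without replacement, the sample contains the point $n$ with probability at least $\frac m{m+n}\ge\frac{2\delta}{1+2\delta}>\delta$. In that event $\cost(0,Q)\ge n/m$, so the center $x:=-\kappa n/m$ satisfies $\cost(x,Q)\le(1+\kappa)\cost(0,Q)$. However, $\cost(0,P)=1$ and $\cost(x,P)=1+\kappa n/m\ge1+\kappa/(4\delta)$.
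\end{proof}

\end{document}
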